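\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\setlist[enumerate]{label=\upshape(\textit{\roman*})}

\newcommand{\RR}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\aff}{aff}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Dep}{Dep}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\relint}{relint}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\vol}{vol}

\begin{document}

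\title{The space of rational barycentric coordinates on a polytope}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a normal form for all rational generalized barycentric coordinates (GBCs) on an arbitrary convex polytope, answering a question of Warren.
It yields the number of parameters in each numerator degree for all simple polytopes, all simplicial polytopes and all polytopes of dimension at most four.
We show that every denominator lies in an explicit ideal, and that every element of this ideal that dominates the adjoint is a denominator.
The GBCs with any one such denominator are dense among all continuous GBCs.
The least degree of such a denominator can be computed by linear programming.
\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset\RR^d$ be a convex polytope of dimension $d\ge1$ with $m$ facets and with vertex set $V$ of size $n$.
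\emph{Generalized barycentric coordinates} (\emph{GBCs}) on $P$ are functions $\alpha_v$, $v\in V$, that express each point $x$ as a convex combination $\sum_v\alpha_v(x)v$.
They are \emph{rational} if $\alpha_v=p_v/q$ for polynomials $p_v,q\in S:=\RR[x_1,\dots,x_d]$, where $q$ has no zero in $\Int(P)$.
We take $q$ to be positive there and write $\hat x:=(1,x)$. The defining conditions then read
\begin{equation}\label{eq:gbc}
 p_v\ge0\ \text{ on $P$}\qquad\text{and}\qquad \sum_v p_v(x)\,\hat v=q(x)\,\hat x .
\end{equation}
We consider rational GBCs as functions on $\Int(P)$, and call them \emph{continuous} if they extend continuously to $P$.

Wachspress \cite{Wachspress} and Warren \cite{Warren96} constructed rational GBCs with numerators of degree $m-d$.
These are the \emph{Wachspress coordinates}, and their denominator is the \emph{adjoint} $\adj_P$.
Warren \cite{Warren03} found that no other rational GBCs have numerators of this or lower degree, and he asked for a construction of those of higher degree.
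Baumbach and Winter \cite{BW} recently completed his proof and showed that constant denominators occur only on products of simplices.
They ask for the space of rational GBCs in each numerator degree.
They also point out that there is no theory of denominators, and give an example in which the adjoint does not have the least possible degree.

In this paper we describe all rational GBCs of a polytope and apply the description to both numerators and denominators.

\subsection{A normal form}

Faces are non-empty and include $P$ itself. We write $f\lessdot g$ if $f$ is a facet of $g$.
For a facet $F$ of $P$ let $\ell_F\ge0$ be a defining affine form, with gradient $\nu_F$. Set
\[
 Q:=\prod_F\ell_F,\qquad A_f:=S\cdot\prod_{F\supseteq f}\ell_F^{-1}.
\]
Applying $\ell_F$ to \eqref{eq:gbc} gives
\begin{equation}\label{eq:decay}
 0\le \ell_F(v)\,p_v\le \ell_F\,q\qquad\text{on $P$}.
\end{equation}
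Thus $\ell_F$ divides $p_v$ whenever $v\notin F$, that is, $w_v:=p_v/Q$ lies in $A_v$.
Accordingly, a \emph{signed system} is a vector $w=(w_v)_{v\in V}$ with
\[
 w_v\in A_v\qquad\text{and}\qquad\sum_v w_v\hat v=W\hat x ,
\]
where $W=\sum_vw_v$ is called its \emph{total}.
The rational GBCs are the quotients $w/W$ for the signed systems with $w_v\ge0$ and $W>0$ on $\Int(P)$.

Each face $f$ supplies signed systems of two kinds.
First, let $\Dep(f)$ be the space of all $\theta\in\RR^V$ that are supported on $f$ and satisfy $\sum_v\theta_v\hat v=0$.
Every element of $A_f\otimes\Dep(f)$ is a signed system with total zero.

For the second kind, let $N_f$ be the inner normal cone of $f$, which is generated by the $\nu_F$ with $F\supseteq f$. For any $z\in f$ put
\[
 \omega_f(x):=\int_{N_f}e^{-\ip y{x-z}}\,dy\qquad(x\in\Int(P)),
\]
using Lebesgue measure on $\Span(N_f)$. In particular $\omega_P=1$.
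This is the canonical function of the tangent cone at $f$, and it lies in $A_f$ by \eqref{eq:triang} below.
Let $\pi_f$ be the orthogonal projection onto $\aff(f)$, and let $S_f:=\{a\circ\pi_f\mid a\in S\}$.
For $f\lessdot g$ let $u_{fg}$ be the inner unit normal of $f$ in $g$.
Finally, fix a linear map $\iota_f\colon\Span\{\hat v\mid v\in f\}\to\RR^V$ whose values are supported on $f$ and satisfy $\sum_v\iota_f(\xi)_v\hat v=\xi$.
Define
\begin{equation}\label{eq:b}
 b^f:=\omega_f\,\iota_f(1,\pi_fx)+\sum_{g\gtrdot f}\omega_g\,\iota_g(0,u_{fg}).
\end{equation}

\begin{theorem}\label{thm:normal}
The vector $b^f$ is a signed system with total $\omega_f$.
Every signed system on $P$ can be written as
\[
 w=\sum_f a_f\,b^f+\kappa
\]
for unique $a_f\in S_f$ and a unique $\kappa\in K:=\sum_fA_f\otimes\Dep(f)$.
\end{theorem}

The closest earlier result that we know is due to Floater, Hormann and K\'os \cite{FHK}.
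They obtain all GBCs on a polygon by combining the coordinates of its corner triangles with arbitrary weight functions.
On a polygon, $b^v/\omega_v$ are these triangle coordinates.
Theorem~\ref{thm:normal} holds for every polytope and has polynomial coefficients, which allows us to keep track of degrees and denominators.

\subsection{Numerators}

Let $\cC_k$ be the convex cone of all numerator vectors $(p_v)$ of rational GBCs with $\deg(p_v)\le m-d+k$.
Let $n_f$ be the number of vertices of a face $f$.
As in \cite{BW}, we write $o_f$ for the vanishing order along $\aff(f)$, and define the \emph{excess} $\ex(f)$ by requiring that $f$ lies in exactly $\codim(f)+\ex(f)$ facets.
Put
\[
 \delta(P):=\min\{\dim f\mid \text{$f$ is not a simplex and $\ex(f)>0$}\}.
\]
Always $\delta(P)\ge2$. If $P$ is simple, simplicial or of dimension at most four, then there is no such face and $\delta(P)=\infty$.

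\begin{theorem}\label{thm:dim}
Let $k\ge1$.
\begin{enumerate}
\item The linear span of $\cC_k$ consists of all $p=Qw$, where $w$ is a signed system, such that $\deg(p_v)\le m-d+k$ and $o_f(p_v)\ge\ex(f)$ whenever $v\in f$.
\item We have
\[
 \dim\cC_k\ \ge\ \sum_f\left[\binom{k-1}{\dim f}+(n_f-\dim f-1)\binom{k}{\dim f}\right],
\]
with equality if and only if $k<\delta(P)$. In particular, $\dim\cC_1=n$ for every polytope.
\item If $P$ is not a simplex, then the entries of a generic element of $\cC_k$ have no common factor, and all have degree exactly $m-d+k$.
\end{enumerate}
\end{theorem}

Both $\dim\cC_1=n$ and the occurrence of all numerator degrees were anticipated in \cite[Section~3.3]{BW}, the former on the basis of work of Kohn and Ranestad \cite{KR} on simple facet arrangements.

\subsection{Denominators}

Consider the polynomials $\psi_f:=Q\omega_f$ and the ideal
\[
 I_P:=(\psi_f\mid f\text{ a face of }P)\subseteq S.
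\]
The $\psi_v$, $v\in V$, are the numerators of the Wachspress coordinates, and $\adj_P=\sum_v\psi_v$.
We call $q\in S$ \emph{regular} if $q\ge\varepsilon\adj_P$ on $P$ for some $\varepsilon>0$.
If $P$ is simple, then $I_P$ is generated by the products $\prod_{F\not\ni v}\ell_F$, and regular just means positive on the closed polytope.
On other polytopes every denominator has zeros on the boundary \cite[Lemma~2.8]{BW}, and regular means that $q$ vanishes no faster than the adjoint.

\begin{theorem}\label{thm:denom}
The denominator of any rational GBCs on $P$ lies in $I_P$.
Conversely, every regular $q\in I_P$ is the denominator of continuous rational GBCs.
The continuous rational GBCs with this fixed denominator are uniformly dense among all continuous GBCs on $P$.
\end{theorem}

Let $\deg_+(P)$ be the least degree of a regular denominator of rational GBCs on $P$.
Since no bound is placed on the numerators, it is not evident that this number is computable.
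It turns out that one only has to reweight the terms of the adjoint.
Write $\omega_v^0(x):=\omega_v(x+v)$. This function depends only on the cone $N_v$.

\begin{theorem}\label{thm:LP}
For every polytope,
\[
 \deg_+(P)=\min\Big\{\deg\sum_vc_v\psi_v\ \Big|\ c\in\RR^V_{>0}\Big\}=m-d-s,
\]
where $s$ is the largest integer for which there are weights $c_v>0$ with
\begin{equation}\label{eq:moments}
 \sum_vc_v\,a(v)\,\omega_v^0=0\qquad\text{for all $a\in S$ with $\deg(a)<s$}.
\end{equation}
In particular, $\deg_+(P)$ can be computed by linear programming, in polynomial time for rational polytopes of fixed dimension.
\end{theorem}

For constant weights, the largest $s$ in \eqref{eq:moments} is one more than the degree drop studied in \cite{BFWW}.

Two matters remain open.
For $k\ge\delta(P)$ we have linear equations for the span of $\cC_k$, but no closed formula for its dimension.
Also, we characterize non-regular denominators only on simple polytopes (Proposition~\ref{prop:simple}), and not by a finite test.
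The invariant $\deg(P)$ of \cite{BW} allows such denominators. Thus $\deg(P)\le\deg_+(P)$, and we do not claim equality.

In Section~\ref{sec:tools} we collect what we need about the $\omega_f$ and about partial fractions.
Section~\ref{sec:normal} establishes the normal form.
Numerators are treated in Section~\ref{sec:num} and denominators in Section~\ref{sec:den}.
Appendix~\ref{sec:examples} contains examples.

\section{Tangent cones and partial fractions}\label{sec:tools}

Throughout, $f\vee g$ is the smallest face that contains $f$ and $g$.
Limits and inequalities for rational functions refer to $\Int(P)$, and $C$ is a constant that may change between occurrences.
The degree of a rational function is the degree of its numerator minus that of its denominator.
For a vector we take the maximum over the entries.

\subsection{The functions $\omega_f$}

Triangulate $N_f$ without new rays, and identify each cone $\sigma$ with the set of facets whose normals generate it.
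Let $\vol(\sigma)$ be the volume of the parallelepiped spanned by these normals.
Integration gives
\begin{equation}\label{eq:triang}
 \omega_f=\sum_{\sigma\text{ maximal}}\frac{\vol(\sigma)}{\prod_{F\in\sigma}\ell_F}.
\end{equation}
Hence $\omega_f\in A_f$. It is positive, and homogeneous of degree $-\codim(f)$ as a function of $x-\pi_fx$.
We put $\Omega:=\sum_v\omega_v=\adj_P/Q$ and $\lambda_v:=\omega_v/\Omega$.
The number $\omega_v(x)/d!$ is the volume of the cone over the facet of $(P-x)^\circ$ dual to $v$. So $\lambda$ is the description of the Wachspress coordinates from \cite{JSWD}.

\begin{lemma}\label{lem:div}
For each face $f$ we have $(x-\pi_fx)\,\omega_f=\sum_{g\gtrdot f}u_{fg}\,\omega_g$.
\end{lemma}

\begin{proof}
On $\Span(N_f)$ the function $y\mapsto e^{-\ip y{x-z}}$ has gradient $-(x-\pi_fx)e^{-\ip y{x-z}}$, and it decays exponentially on $N_f$.
The facets of $N_f$ are the cones $N_g$ with $g\gtrdot f$, and their outer unit normals are $-u_{fg}$.
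Apply the divergence theorem.
\end{proof}

\begin{lemma}\label{lem:limits}
Let $g$ be a face and $x_0\in\relint(g)$. As $x\to x_0$,
\begin{enumerate}
\item $\omega_f/\omega_{f\vee g}$ has a finite positive limit for every face $f$;
\item $\omega_h=o(\omega_f)$ whenever $g\subseteq f\subsetneq h$.
\end{enumerate}
Consequently, $\omega_h/\omega_f$ extends continuously to $P$ for all faces $f\subseteq h$.
So does $\omega_f/\Omega$, and its value at $x_0$ is non-zero if and only if $f\subseteq g$.
\end{lemma}

\begin{proof}
For $f\subseteq h$, a triangulation of $N_f$ induces one of its face $N_h$. We use these two triangulations in \eqref{eq:triang}.

Part (\textit{ii}): each maximal cone $\tau$ of $N_h$ lies in a maximal cone $\sigma\supsetneq\tau$ of $N_f$.
The quotient of the corresponding terms is a multiple of $\prod_{F\in\sigma\setminus\tau}\ell_F$, which tends to zero.

Part (\textit{i}): put $h:=f\vee g$.
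A facet that contains $f$ passes through $x_0$ exactly if it contains $h$.
So the term of $\omega_f$ that belongs to $\sigma$ equals
\[
 \frac{\gamma_\sigma+o(1)}{\prod_{F\in\tau}\ell_F},
 \qquad\text{where }\ \tau:=\sigma\cap N_h,\quad
 \gamma_\sigma:=\frac{\vol(\sigma)}{\prod_{F\in\sigma\setminus\tau}\ell_F(x_0)}.
\]
If $\tau$ is not maximal in $N_h$, then this term is $o(\omega_h)$ by the argument for (\textit{ii}).
Now fix a maximal $\tau$, and let $\bar N$ be the orthogonal projection of $N_f$ to $\Span(N_h)^\perp$.
The projections of the cones $\sigma\supseteq\tau$ triangulate $\bar N$, and $x_0-z$ is orthogonal to $N_h$ for $z\in f$. Therefore
\[
 \sum_{\sigma\supseteq\tau}\gamma_\sigma=\vol(\tau)\int_{\bar N}e^{-\ip y{x_0-z}}\,dy .
\]
The integral is positive and independent of $\tau$, so it is the desired limit.

The first consequence follows from $f\vee g\subseteq h\vee g$.
For the second, note that $\Omega/\omega_g$ has a finite positive limit by (\textit{i}) and (\textit{ii}).
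\end{proof}

\subsection{Partial fractions}

We use the following result of Brion and Vergne.

\begin{theorem}[{\cite[Theorem 1]{BV}}]\label{thm:BV}
Let $\Delta$ be a finite set of non-zero linear forms that spans the dual of a real vector space.
Let $G$ be the span of the fractions $1/(l_1\cdots l_r)$, where $l_1,\dots,l_r\in\Delta$ span the dual space and may repeat.
Let $NG$ be the span of the fractions $a/(l_1\cdots l_r)$, where $a$ is a polynomial and $l_1,\dots,l_r\in\Delta$ do not span.
Then $G\cap NG=0$.
\end{theorem}

A rational function $\varphi$ has a Laurent expansion $\varphi(z+t\xi)=\sum_jt^j\varphi_j(\xi)$ at $t=0$.
We call the functions $\varphi_j(x-z)$ its \emph{homogeneous parts at $z$}.
Expanding $\varphi(tx)$ at $t=\infty$ defines its \emph{homogeneous parts at infinity}.

By a \emph{flat} we mean here an intersection $E$ of facet hyperplanes that meets $P$, including $E=\RR^d$.
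Then $E\cap P$ is a face, though it need not span $E$.
Let $\pi_E$ be the orthogonal projection onto $E$ and $S_E:=\{a\circ\pi_E\mid a\in S\}$.
Define
\[
 B_E:=\Span\Big\{\frac a{\prod_{F\in J}\ell_F}\ \Big|\ a\in S_E,\ J\text{ a set of facets with }\bigcap_{F\in J}\aff(F)=E\Big\}.
\]
By \eqref{eq:triang} we have $S_f\omega_f\subseteq B_{\aff(f)}$.
The next lemma is a version for simple poles of a standard decomposition (cf.\ \cite{BV,DP}).

\begin{lemma}\label{lem:pf}
The sum of the spaces $B_E$ is direct, and $A_f=\bigoplus_{E\supseteq f}B_E$.
The components of $\varphi\in A_f$ have degree at most $\deg(\varphi)$.
\end{lemma}

\begin{proof}
Clearly $B_E\subseteq A_f$ if $E\supseteq f$.
Consider $a/\prod_{F\in J}\ell_F$, where $a\in S$ and the facets in $J$ contain $f$, and let $E$ be the flat that they cut out.
Since $a-a\circ\pi_E$ lies in the ideal $(\ell_F\mid F\in J)$, induction on $|J|$ shows that the $B_E$ with $E\supseteq f$ span $A_f$.

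Suppose that $\sum_E\varphi_E=0$ with $\varphi_E\in B_E$ not all zero.
Choose an inclusion-minimal $E$ with $\varphi_E\ne0$. Then $E\neq\RR^d$.
Restrict the relation to the affine space orthogonal to $E$ through a generic point $z\in E$, and use $z$ as the origin.
Let $\Delta$ consist of the forms $\ell_F$ that vanish on $E$. The other facet forms are non-zero at $z$.
The restriction of $\varphi_E$ is a non-zero element of $G$.
Any other $E'$ that occurs satisfies $E'\not\subseteq E$, so the forms that vanish on both $E$ and $E'$ do not span.
Hence all homogeneous parts at $z$ of the restriction of $\varphi_{E'}$ lie in $NG$.
This contradicts Theorem~\ref{thm:BV}.

Finally, with a point of $f$ as the origin, $A_f$ and all $B_E$ with $E\supseteq f$ are graded. This gives the claim on degrees.
\end{proof}

\section{The normal form}\label{sec:normal}

The idea is to view $w_v$ as the Laplace transform of a distribution on the normal cone $N_v$.
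The identity $\sum_vw_v\hat v=W\hat x$ then becomes a differential equation, which we solve along the skeleta of the normal fan.
The use of Laplace transforms for fractions with poles on hyperplanes is classical \cite{BV,DP}.

Let $T$ be a distribution on $\RR^d$ such that $e^{-\ip\cdot x}T$ is tempered for all $x\in\Int(P)$.
Then $\cL T(x):=T(e^{-\ip\cdot x})$ is analytic on $\Int(P)$, the map $\cL$ is injective, and $\cL(a(\partial)T)=a\,\cL T$ for $a\in S$ \cite[Section~7.4]{Hoermander}.
Let $z\in f$, let $J$ be the set of facets that contain $f$, and let $\mu$ be the image of Lebesgue measure on $\RR^J_{\ge0}$ under $t\mapsto\sum_Ft_F\nu_F$. Then
\[
 \cL\big(a(\partial)(e^{\ip\cdot z}\mu)\big)=\frac a{\prod_{F\in J}\ell_F}.
\]
So each $\varphi\in\sum_vA_v$ is the transform of a unique distribution $\check\varphi$. If $\varphi\in A_f$, then $\check\varphi$ is supported in $N_f$.

\begin{proof}[Proof of Theorem~\ref{thm:normal}]
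By construction,
\begin{equation}\label{eq:entries}
 b^f_v\in\sum_{g\ni v}S\,\omega_g\subseteq A_v .
\end{equation}
Lemma~\ref{lem:div} gives $\sum_vb^f_v\hat v=\omega_f\,(1,\pi_fx)+\omega_f\,(0,x-\pi_fx)=\omega_f\hat x$.
This is the first claim.

Let $X_j$ be the union of the cones $N_g$ with $\dim g\ge j$. Thus $X_0=\RR^d$ and $X_{d+1}=\varnothing$.
Suppose that $W$ is the total of a signed system $w$ and that $\check W$ is supported in $X_j$.
We show that subtracting suitable $a_fb^f$ with $\dim f=j$ and $a_f\in S_f$ moves the support into $X_{j+1}$.

Fix a face $f$ of dimension $j$ and a point $z\in f$.
The open set $U:=\RR^d\setminus\bigcup_{v\notin f}N_v$ consists of all $y$ for which the face of $P$ that minimizes $\ip y\cdot$ is contained in $f$.
Hence $N_f$ is the only cone of $X_j$ that meets $U$, and
\[
 U\cap X_j=U\cap\Span(N_f)=\relint(N_f).
\]
For $u\in\Span(N_f)$ the affine form $L(x):=\ip u{x-z}$ vanishes on $f$, so
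\[
 LW=\sum_{v\notin f}L(v)\,w_v .
\]
The distributions $\check w_v$ with $v\notin f$ vanish on $U$. Therefore $L(\partial)\check W=0$ on $U$.
In other words, $T:=e^{-\ip\cdot z}\check W$ satisfies $\partial_uT=0$ on $U$ for all $u\in\Span(N_f)$.

A distribution supported on a linear subspace is locally, and uniquely, a finite sum of normal derivatives of distributions on that subspace \cite[Theorem~2.3.5]{Hoermander}.
For $T|_U$ these coefficient distributions have zero gradient, so they are constant on the connected set $\relint(N_f)$.
Thus $T=a(\partial)\mu_f$ on $U$, where $\mu_f$ is Lebesgue measure on $N_f$ and $a(\partial)$ involves only derivatives parallel to $f$.
Put $a_f(x):=a(x-z)$. Then $a_f\in S_f$, and
\[
 \cL\big(e^{\ip\cdot z}a(\partial)\mu_f\big)=a_f\omega_f .
\]
So the distribution of $a_f\omega_f$ is supported in $N_f$ and agrees with $\check W$ on $U$.
Do this for all faces of dimension $j$.
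The total of $w-\sum_{\dim f=j}a_fb^f$ then has a distribution supported in $X_{j+1}$, as required.

After $d+1$ such steps we are left with a signed system $\kappa$ of total zero.
By Lemma~\ref{lem:pf} we can write $\kappa_v=\sum_{E\ni v}\kappa_{v,E}$ with $\kappa_{v,E}\in B_E$.
The equation $\sum_v\kappa_v\hat v=0$ has constant coefficients, so it holds in each $B_E$ separately.
Hence the signed systems of total zero form the space
\begin{equation}\label{eq:K}
 \bigoplus_EB_E\otimes\Dep(E\cap P).
\end{equation}
This space contains $K$, and it is contained in $K$ because $B_E\subseteq A_{E\cap P}$.

Finally, $a_f\omega_f$ is the component of $W$ in $B_{\aff(f)}$. This proves uniqueness.
\end{proof}

\begin{corollary}\label{cor:total}
The total $W$ of a signed system satisfies $QW\in I_P$, and $W/\Omega$ extends continuously to $P$.
\end{corollary}

\begin{proof}
We have $W=\sum_fa_f\omega_f$. Apply Lemma~\ref{lem:limits}.
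\end{proof}

\section{Numerator degrees}\label{sec:num}

The condition $\deg(p_v)\le m-d+k$ translates to $\deg(w)\le k-d$.
We first read off this condition from the normal form, and then find the linear constraints that come from positivity.

\subsection{Degrees in the normal form}

\begin{lemma}\label{lem:degrees}
Let $k\ge1$, and let $w=\sum_fa_fb^f+\kappa$ be in normal form.
Then $\deg(w)\le k-d$ if and only if $\deg(\kappa)\le k-d$ and $\deg(a_f)\le k-1-\dim f$ for all $f$.
\end{lemma}

\begin{proof}
By \eqref{eq:b} we have $\deg(b^f)\le\dim f+1-d$.
So it suffices to derive the bounds on the $a_f$ from $\deg(w)\le k-d$.
Lemma~\ref{lem:div} gives
\[
 \sum_vw_v\,v=Wx=\sum_g\Big(a_g\,\pi_gx+\sum_{f\lessdot g}a_fu_{fg}\Big)\omega_g .
\]
Since $S_f\subseteq S_g$ for $f\lessdot g$, the summand for $g$ is the component in $B_{\aff(g)}$.
Lemma~\ref{lem:pf}, applied to each $w_v$, shows that it has degree at most $k-d$.
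So the bracket has degree at most $k-\dim g$.

We use induction on $\dim g$. If $g$ is a vertex, then $a_g$ is constant and the bound holds.
Otherwise $\deg(a_f)\le k-\dim g$ for all $f\lessdot g$, and hence $\deg(a_g\,\pi_gx)\le k-\dim g$.
As $\pi_g$ is not constant, the bound on $a_g$ follows.
\end{proof}

\subsection{Bounded systems}

\begin{lemma}\label{lem:bounded}
For a signed system $w$ the following are equivalent:
\begin{enumerate}
\item $|w_v|\le C\Omega$ for all $v$;
\item $o_f(Qw_v)\ge\ex(f)$ whenever $v\in f$;
\item $|w_v|\le C\omega_v$ for all $v$.
\end{enumerate}
\end{lemma}

We call such systems \emph{bounded}.

\begin{proof}
Clearly (\textit{iii}) implies (\textit{i}).
Assume (\textit{i}), and approach $x_0\in\relint(f)$ along a ray $x_0+t\xi$ from the interior.
Then $\Omega=O(t^{-\codim f})$ by Lemma~\ref{lem:limits}, and $Q=O(t^{\codim f+\ex f})$.
Thus $Qw_v=O(t^{\ex f})$ for an open set of directions $\xi$, which gives (\textit{ii}).

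Let $\mathfrak m_h$ be the ideal of $\aff(h)$. To see that (\textit{ii}) implies (\textit{iii}), we prove for every face $f$ that
\begin{equation}\label{eq:claim}
 a\in\bigcap_{h\supseteq f}\mathfrak m_h^{\ex(h)}
 \quad\Longrightarrow\quad
 \varphi:=\frac{|a|}{\prod_{F\supseteq f}\ell_F}\le C\omega_f .
\end{equation}
The case of a vertex is what we need.
We use induction on $\codim(f)$, the case $f=P$ being trivial.
Each ideal in \eqref{eq:claim} is generated by homogeneous polynomials in $x-\pi_fx$, and hence so is their intersection.
We may therefore assume that $a$ is such a polynomial, necessarily of degree at least $\ex(f)$.
Then $\varphi/\omega_f$ is homogeneous of non-negative degree in $x-\pi_fx$.
So it suffices to bound it near each point $x_1$ of the compact set
\[
 \{x\in P\mid \pi_fx=x_0,\ \|x-x_0\|=\rho\},
\]
where $x_0\in\relint(f)$ and $\rho>0$ is small.
Such a point lies in $\relint(h)$ for some $h\supsetneq f$.
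By the induction hypothesis and Lemma~\ref{lem:limits}, near $x_1$ we have
\[
 \varphi\le \frac{C|a|}{\prod_{F\supseteq h}\ell_F}\le C\omega_h\le C\omega_f .\qedhere
\]
\end{proof}

By \eqref{eq:entries} and Lemma~\ref{lem:limits}, all systems $a_fb^f$ are bounded. So are the elements of
\[
 K^0:=\bigoplus_fS_f\,\omega_f\otimes\Dep(f)\ \subseteq\ K .
\]

\begin{lemma}\label{lem:delta}
There is a bounded $\kappa\in K\setminus K^0$ with $\deg(\kappa)\le k-d$ if and only if $k\ge\delta(P)$.
\end{lemma}

\begin{proof}
Let $\kappa$ be such an element, and decompose it according to \eqref{eq:K}.
Consider a flat $E$ and the face $f=E\cap P$.
If $f$ is a simplex, then $\Dep(f)=0$.
If $\ex(f)=0$, then every flat that contains $f$ is spanned by a face, so $E=\aff(f)$ and $B_E=S_f\omega_f$.
After subtracting the components of the latter kind, we may assume that $\dim(E\cap P)\ge\delta(P)$ for all non-zero components.

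Choose $\kappa_{v,E}\ne0$ with $f:=E\cap P$ inclusion-minimal, and let $x_0\in\relint(f)$.
We examine the homogeneous parts at $x_0$ of the components $\kappa_{v,E'}$.
If $x_0\in E'$, then they lie in $B_{E'}$.
If $x_0\notin E'$ and $\kappa_{v,E'}\neq0$, then $f':=E'\cap P$ is not contained in $f$, by minimality.
In this case the poles of $\kappa_{v,E'}$ through $x_0$ belong to facets that contain $f\vee f'\supsetneq f$.
So its homogeneous parts lie in $A_{f\vee f'}$ and have no component in $B_E$.

It follows that the homogeneous parts of $\kappa_{v,E}$ cannot cancel.
Hence $\kappa_v$ has a non-zero homogeneous part at $x_0$ of degree at most $k-d$.
By Lemma~\ref{lem:bounded}\,(\textit{ii}), all its non-zero parts have degree at least $\dim f-d$.
Thus $k\ge\dim f\ge\delta(P)$.

Conversely, let $f$ be a face that attains $\delta(P)$, and let $0\ne\theta\in\Dep(f)$.
Choose a set $J$ of facets containing $f$ whose normals form a basis of $\Span(N_f)$.
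Then $\kappa:=\theta/\prod_{F\in J}\ell_F$ has degree $\delta(P)-d$.
A face $h$ lies in at most $\codim(h)$ facets from $J$, so $\kappa$ is bounded by Lemma~\ref{lem:bounded}\,(\textit{ii}).
Its entries lie in $B_{\aff(f)}$ and depend only on $x-\pi_fx$. If $\kappa$ were in $K^0$, they would thus be constant multiples of $\omega_f$.
But $\omega_f$ has a pole along every facet that contains $f$ by Lemma~\ref{lem:limits}\,(\textit{i}), whereas $J$ omits $\ex(f)>0$ of these facets.
\end{proof}

\subsection{Counting parameters}

\begin{proof}[Proof of Theorem~\ref{thm:dim}]
Part (\textit{i}): if $Qw\in\cC_k$, then $0\le w_v\le W\le C\Omega$ by Corollary~\ref{cor:total}, so $w$ is bounded.
Conversely, let $w$ be bounded with $\deg(w)\le k-d$, and write $\psi:=(\psi_v)_{v\in V}$.
By Lemma~\ref{lem:bounded}\,(\textit{iii}) we have $\psi+\varepsilon Qw\in\cC_k$ for all small $|\varepsilon|$.
So the span of $\cC_k$ consists of all such $Qw$. Now use Lemma~\ref{lem:bounded}\,(\textit{ii}).

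Part (\textit{ii}): a system in normal form is bounded exactly if $\kappa$ is bounded.
By Lemma~\ref{lem:degrees}, the coefficient $a_f$ ranges over the polynomials of degree at most $k-1-\dim f$ in $\dim f$ variables.
These form a space of dimension $\binom{k-1}{\dim f}$.
By Lemma~\ref{lem:pf}, an element of $K^0$ has degree at most $k-d$ exactly if its coefficients in $S_f$ have degree at most $k-\dim f$.
For each $f$ this gives $\binom k{\dim f}\dim\Dep(f)$ parameters, where $\dim\Dep(f)=n_f-\dim f-1$.
By Lemma~\ref{lem:delta} there are further parameters exactly if $k\ge\delta(P)$.
For $k=1$ only the vertices contribute to the sum.

Part (\textit{iii}): the span of $\cC_k$ contains $x_1^k\psi$, which settles the degrees.
The entries of $\psi$ have no common factor \cite[Corollary~3.1]{BW}.
If all elements of $\cC_1$ were proportional to $\psi$ over $\RR(x)$, they would therefore be multiples of $\psi$ by affine forms.
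This is impossible since $\dim\cC_1=n>d+1$.
Hence evaluation at $x\in\mathbb C^d$ has rank at least two on the complex span of $\cC_k$, for all $x$ outside of some hypersurface $Z$.
By a dimension count, the common zeros outside of $Z$ of a generic element have codimension at least two.
A generic element also vanishes on no component of $Z$, because $\psi$ does not.
So its entries have no common factor.
\end{proof}

\begin{remark}
For $k<\delta(P)$ the entries of a bounded system of degree at most $k-d$ lie in $\sum_fS\omega_f$.
By Lemma~\ref{lem:limits}, all elements of $\cC_k$ close to $\psi$ then define continuous GBCs.
The formula for $\dim\cC_k$ is thus unchanged if continuity is made part of the definition.
\end{remark}

\section{Denominators}\label{sec:den}

By Theorem~\ref{thm:normal}, for each $q\in I_P$ there is a signed system with total $q/Q$.
We want to make it positive by adding an element of $K$.
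Uniform approximation does not suffice for this, because the coordinates vanish on parts of the boundary.
We need the error in the entry $v$ to be small compared to $\omega_v$.

\subsection{Regular denominators}

\begin{lemma}\label{lem:approx}
Let $r\colon\Int(P)\to\RR^V$ satisfy $\sum_vr_v\hat v=0$, and suppose that each $r_v/\omega_v$ extends continuously to $P$.
Then for every $\varepsilon>0$ there is a $\kappa\in\sum_hS\omega_h\otimes\Dep(h)$ with $|r_v-\kappa_v|\le\varepsilon\omega_v$ for all $v$.
\end{lemma}

\begin{proof}
Fix a face $g$ and a point $x_0\in\relint(g)$.
We first find constant vectors $\theta^h\in\Dep(h)$, for $h\supseteq g$, such that
\begin{equation}\label{eq:local}
 r_v-\sum_{h\supseteq g}\omega_h\theta^h_v=o(\omega_v)\qquad\text{as }x\to x_0 .
\end{equation}
By Lemma~\ref{lem:limits} there are constants $\gamma_v$ with $r_v=(\gamma_v+o(1))\,\omega_{v\vee g}$.
For $h\supseteq g$ put
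\[
 \zeta_h:=\sum_{v\vee g=h}\gamma_v\hat v,\qquad D_h:=\Span\{\hat v\mid v\vee g\subsetneq h\}.
\]
We claim that $\zeta_h\in D_h$.

\emph{Case $h=g$}: divide $\sum_vr_v\hat v=0$ by $\omega_g$ and let $x\to x_0$. This gives $\zeta_g=0$.

\emph{Case $h\gtrdot g$}: here $D_h=\Span\{\hat v\mid v\in g\}$, independently of $h$.
Let $L$ be a linear form on $\RR^{d+1}$ that vanishes on this space. By Lemma~\ref{lem:limits}\,(\textit{ii}),
\[
 0=\sum_{v\notin g}L(\hat v)\,r_v=\sum_{h\gtrdot g}L(\zeta_h)\,\omega_h+o\Big(\sum_{h\gtrdot g}\omega_h\Big).
\]
The $\omega_h$ with $h\gtrdot g$ are homogeneous at $x_0$ of the same degree.
Approaching $x_0$ along rays thus gives $\sum_{h\gtrdot g}L(\zeta_h)\omega_h=0$ identically.
By Lemma~\ref{lem:pf} the $\omega_h$ are linearly independent, so $L(\zeta_h)=0$.

\emph{Case $\dim h\ge\dim g+2$}: the faces $h'$ with $g\lessdot h'\subsetneq h$ affinely span $h$.
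So $D_h$ contains $\hat v$ for all $v\in h$.

The claim allows us to choose $\theta^h\in\Dep(h)$ with $\theta^h_v=\gamma_v$ whenever $v\vee g=h$.
In \eqref{eq:local} only the faces $h\supseteq v\vee g$ contribute.
The face $v\vee g$ contributes $\gamma_v\omega_{v\vee g}$, and the larger faces contribute $o(\omega_{v\vee g})$.
This proves \eqref{eq:local}.

Now cover $P$ by finitely many open sets on which the error in \eqref{eq:local} is at most $\varepsilon\omega_v/2$.
A partition of unity yields continuous maps $\theta^h\colon P\to\Dep(h)$, one for each face, with $|r_v-\sum_h\omega_h\theta^h_v|\le\varepsilon\omega_v/2$ everywhere.
Approximate each $\theta^h$ uniformly by a polynomial map into $\Dep(h)$.
Since $\omega_h\le C\omega_v$ for $v\in h$, the additional error can be kept below $\varepsilon\omega_v/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:denom}]
The first statement is contained in Corollary~\ref{cor:total}.

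Let $q=\sum_fa_f\psi_f$, with $a_f\in S$, be regular.
Put $W:=q/Q$ and $w^0:=\sum_fa_fb^f$.
Then $w^0$ is a signed system with total $W$.
By \eqref{eq:entries} and Lemma~\ref{lem:limits}, the functions $w^0_v/\omega_v$ and $W/\Omega$ extend continuously to $P$. The latter is positive on $P$ by regularity.

Call GBCs $\beta$ \emph{comparable} if each $\beta_v/\lambda_v$ extends to a positive continuous function on $P$. An example is $\beta=\lambda$.
For such $\beta$, the function
\[
 \frac{W\beta_v}{\omega_v}=\frac W\Omega\cdot\frac{\beta_v}{\lambda_v}
\]
is continuous and positive on $P$.
Apply Lemma~\ref{lem:approx} to $r:=W\beta-w^0$ and set $w:=w^0+\kappa$.
This is a signed system with total $W$, and $|w_v-W\beta_v|\le\varepsilon\omega_v$.
For small $\varepsilon$ all $w_v$ are positive, so $Qw/q$ are rational GBCs.
They are continuous by Lemma~\ref{lem:limits}, and they differ from $\beta$ by at most $\varepsilon\max_P(\Omega/W)$.

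It remains to approximate arbitrary continuous GBCs $\beta$ by comparable ones.
Replacing $\beta$ by $(1-t)\beta+t\lambda$ with small $t>0$, we may assume that $\beta_v(x_0)>0$ whenever $x_0\in\relint(g)$ and $v\in g$.
Given such $x_0$ and $g$, we have $\theta:=\beta(x_0)-\lambda(x_0)\in\Dep(g)$.
Choose $c>0$ such that $c\,\omega_g/\Omega$ has the value $1$ at $x_0$, and put
\[
 \beta':=\lambda+c\,\frac{\omega_g}\Omega\,\theta .
\]
Then $\beta'$ is continuous, $\sum_v\beta'_v\hat v=\hat x$, and $\beta'(x_0)=\beta(x_0)$.
The quotient $\beta'_v/\lambda_v$ equals $1$ if $v\notin g$, and it equals $1+c\,\theta_v\omega_g/\omega_v$ if $v\in g$.
In both cases it is continuous on $P$ and positive at $x_0$.
So on a neighborhood of $x_0$ these quotients are positive and $\beta'$ is as close to $\beta$ as we wish.
Gluing finitely many such $\beta'$ with a partition of unity gives comparable GBCs close to $\beta$.
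\end{proof}

\begin{corollary}
For $D\ge\deg_+(P)$, the closure of the set of all denominators of degree at most $D$ is
$\{q\in I_P\mid \deg(q)\le D,\ q\ge0\text{ on }P\}$.
\end{corollary}

\begin{proof}
This set is closed and contains all such denominators.
If $q$ lies in it and $q_0$ is a regular denominator of degree at most $D$, then $q+\varepsilon q_0$ is a denominator for all $\varepsilon>0$.
\end{proof}

\subsection{Zeros on the boundary}

In Theorem~\ref{thm:denom} regularity cannot be weakened to positivity on $\Int(P)$.
For example, $Q=\psi_P$ lies in $I_P$.
If it is a denominator, then $0\le p_v\le Q$ forces $Q\mid p_v$, so the coordinates are polynomial.
By \cite[Theorem~1.2]{BW} this happens only on products of simplices.
On simple polytopes we can characterize all denominators: it suffices that they carry a partition of unity with the decay \eqref{eq:decay}.

\begin{proposition}\label{prop:simple}
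Let $P$ be simple, and let $q\in S$ be positive on $\Int(P)$.
Then $q$ is the denominator of rational GBCs if and only if $q=\sum_vq_v$ for polynomials that satisfy $0\le q_v\le C\ell_Fq$ on $P$ whenever $v\notin F$.
\end{proposition}

\begin{proof}
Necessity is \eqref{eq:decay}.
For the converse, let $\beta^u(x)\in\RR^V$ be the affine coordinates of $x$ with respect to the vertex $u$ and its $d$ neighbors.
If $z$ is a neighbor of $u$, and $F$ is the facet that contains $u$ but not $z$, then $\beta^u_z=\ell_F/\ell_F(z)$ and $\psi_z$ divides $\ell_F\psi_u$.
Write $e_v$ for the standard basis of $\RR^V$, and put
\[
 p^0:=\sum_uq_u\beta^u,\qquad p^1:=\sum_{u,v}q_v\psi_u\,\big(e_v-\beta^u(v)\big).
\]
Then $\sum_zp^0_z\hat z=q\hat x$ and $\sum_zp^1_z\hat z=0$. On $P$ we have
\[
 p^0_z\ge-Cq_z\qquad\text{and}\qquad p^1_z\ge q_z\adj_P-\,Cq\psi_z .
\]
For the second inequality we must bound $q_v\psi_u\beta^u_z(v)$ by $Cq\psi_z$.
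If $u=z$, use $q_v\le q$.
If $u$ is a neighbor of $z$ and $F$ is as above, then the term vanishes unless $v\notin F$, and in that case $q_v\psi_u\le Cq\ell_F\psi_u\le Cq\psi_z$.

Since $P$ is simple, $\adj_P$ is positive on $P$.
So $\rho:=(1-\adj_P/\max_P\adj_P)^N$ is non-negative on $P$ and tends to zero uniformly as $N\to\infty$.
The polynomial vector
\[
 p:=\rho\,p^0+\frac{1-\rho}{\adj_P}\,q\,\psi+\eta\,p^1
\]
satisfies $\sum_zp_z\hat z=q\hat x$, and for $\eta>0$ also
\[
 p_z\ge(\eta\adj_P-\,C\rho)\,q_z+\Big(\frac{1-\rho}{\adj_P}-C\eta\Big)q\,\psi_z .
\]
This is non-negative if we first choose $\eta$ small and then $N$ large.
\end{proof}

If the $q_v/q$ extend continuously to $P$, then so do the resulting GBCs.

\subsection{Low denominator degrees}

\begin{proof}[Proof of Theorem~\ref{thm:LP}]
We apply Theorem~\ref{thm:BV} to the linear forms $\ip{\nu_F}\cdot$ and to homogeneous parts at infinity.
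If $\partial_v$ denotes the derivative in direction $v$, then the expansion of $\omega_v(x)=\omega^0_v(x-v)$ is
\begin{equation}\label{eq:taylor}
 \omega_v=\sum_{j\ge0}\frac{(-\partial_v)^j\omega^0_v}{j!}.
\end{equation}
Its $j$-th term has degree $-d-j$, and lies in $G$ by \eqref{eq:triang}.
If $\dim f\ge1$, then all homogeneous parts of an element of $S\omega_f$ lie in $NG$.
As there is no cancellation between $G$ and $NG$, for all $c_v\in\RR$ and $a_f\in S$ we get
\begin{equation}\label{eq:nocancel}
 \deg\Big(\sum_vc_v\omega_v\Big)\le\deg\Big(\sum_vc_v\omega_v+\sum_{\dim f\ge1}a_f\omega_f\Big).
\end{equation}

Let $q$ be a regular denominator.
By Theorem~\ref{thm:normal}, $q/Q$ has the form that appears on the right of \eqref{eq:nocancel}.
By Lemma~\ref{lem:limits}, $c_v$ is the limit of $q/\adj_P$ at $v$, and so $c_v>0$.
Now \eqref{eq:nocancel} gives $\deg\sum_vc_v\psi_v\le\deg(q)$.
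Conversely, for any positive weights the polynomial $\sum_vc_v\psi_v$ is regular and lies in $I_P$. By Theorem~\ref{thm:denom} it is a denominator.
This proves the first equality.

For the second equality we show that $W:=\sum_vc_v\omega_v$ has degree at most $-d-s$ if and only if \eqref{eq:moments} holds.
Assume the degree bound and let $\deg(a)<s$. Then $\deg(aW)<-d$.
By Lemma~\ref{lem:div}, $aW$ differs from $\sum_vc_va(v)\omega_v$ by an element of $\sum_{\dim f=1}S\omega_f$.
So by \eqref{eq:nocancel} the part of degree $-d$ of $\sum_vc_va(v)\omega_v$ vanishes, which is \eqref{eq:moments}.
Conversely, by \eqref{eq:taylor} the part of $W$ of degree $-d-j$ is a linear combination of derivatives of the sums $\sum_vc_va(v)\omega_v^0$, where $a$ runs over the monomials of degree $j$.
Under \eqref{eq:moments} it vanishes for $j<s$.

Finally, for each $D\le m-d$ the conditions $c_v\ge1$ and $\deg\sum_vc_v\psi_v\le D$ form a linear program.
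For rational $P$ and fixed $d$, the coefficients of the $\psi_v$ can be computed from \eqref{eq:triang} in polynomial time.
\end{proof}

\appendix

\section{Examples}\label{sec:examples}

\begin{example}[Polygons]
On any convex $n$-gon, Theorem~\ref{thm:dim} gives
\[
 \dim\cC_k=nk+\binom{k-1}2+(n-3)\binom k2 .
\]
For a triangle this is $\binom{k+2}2$, which counts the polynomial multiples of the linear coordinates.
For a quadrangle it is $(k+1)^2$, whether or not there are parallel edges.
\end{example}

\begin{example}[One degree above Wachspress]
On every polytope, the span of $\cC_1$ has the basis $Qb^v$, $v\in V$, where
\[
 b^v=\omega_v\,e_v+\sum_{uv\text{ an edge}}\frac{\omega_{uv}}{\|u-v\|}\,(e_u-e_v).
\]
The matrix with rows $b^v(x)$ is symmetric, and for $d\ge2$ it is a multiple of the Izmestiev matrix of $P-x$ \cite{Izmestiev}.
Winter \cite{Winter} observed that the row sums of this matrix give the Wachspress coordinates.
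We now see that \emph{all} rational GBCs of numerator degree at most $m-d+1$ arise by normalizing constant linear combinations of its rows.
\end{example}

\begin{example}[Weights that improve on the adjoint]
Let $P\subset\RR^3$ be the deformed truncated octahedron
\[
 |x|,|z|\le6,\quad -6\le y\le8,\quad |x-y|+|z|\le9,\quad -9+|z|\le x+y\le10-|z|
\]
from \cite[Example~A.2]{BW}. Its adjoint has degree $10$, and GBCs with a denominator of degree $9$ were found there by computer.
Theorem~\ref{thm:LP} explains this by a calculation that can be done by hand.

Put $c_v=3$ at the vertices with $x>y$, and $c_v=1$ at the others. We check \eqref{eq:moments} for $s=2$.
A homogeneous rational function of negative degree without poles is zero.
Taking two successive residues therefore reduces \eqref{eq:moments} to the following condition.
For a facet and a pair of its opposite edges, form the alternating sum of $c_v\hat v$ over the four endpoints.
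The result must agree with the corresponding sum on the opposite facet.

The first coordinate of each sum is zero.
On four of the squares $c$ is constant and the sums vanish, and the squares $z=\pm6$ are translates with equal weights.
On the hexagons $x-y\pm z=9$, which have weight $3$, the differences of opposite edge vectors are one third of those on the opposite hexagons, which have weight $1$.
On both hexagons $x+y+z=10$ and $x+y+z=-9$, the three sums have the remaining coordinates
\[
 (0,-6,6),\qquad(-6,0,6),\qquad(6,6,-12).
\]
The last pair of hexagons follows from the symmetry $z\mapsto-z$.
Hence $\deg_+(P)\le14-3-2=9$.
\end{example}

\end{document}
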